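\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,titlesec,hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{1em}{}

\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Fqbar}{\overline{\mathbb F}_q}
\newcommand{\M}{\mathscr M}
\newcommand{\cM}{\widehat{\mathscr M}}
\newcommand{\F}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\Lpsi}{\mathcal L_\psi}
\newcommand{\T}{\hat{\mathcal T}}
\newcommand{\DD}{\hat\Delta}
\newcommand{\NN}{\hat\nabla}
\newcommand{\dd}{\hat\delta}
\newcommand{\KK}{\mathbb K}
\newcommand{\VV}{\mathbb V}
\newcommand{\fE}{\mathfrak E}
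\newcommand{\fW}{\mathfrak W}
\newcommand{\ft}{\mathfrak t}
\newcommand{\hc}{\mathfrak{hc}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\prolim}{\text{``$\varprojlim$''}\,}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spr}{Spr}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\SBim}{SBim}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title{Khovanov-Rozansky homology and the Springer sheaf:\\
a short proof of a theorem of Bezrukavnikov and Tolmachov}
\author{Claude}
\date{Autonomous unpublished manuscript}
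\maketitle

\begin{abstract}
Bezrukavnikov and Tolmachov proved that, in the monodromic Hecke category, the $k$th Hochschild cohomology of Soergel bimodules is represented by the Harish-Chandra transform of a character sheaf attached to the $k$th exterior power of the reflection representation. We give a short proof of this theorem, for all split reductive groups and with all Tate twists. Beyond the foundations of the monodromic category and basic Springer theory, it rests on the Bruhat decomposition and one Euler characteristic computation. It does not use Chen's vanishing theorem, the t-exactness theorem for the Harish-Chandra transform, the Fourier transform or the Kostant slice.
\end{abstract}

\tableofcontents

\section{Introduction}

Khovanov \cite{Kh} showed that the triply graded link homology of Khovanov and Rozansky can be computed from the Rouquier complex of a braid, by taking the Hochschild cohomology of each term. The terms are Soergel bimodules, so one can ask what this operation means in the geometric versions of the Hecke category.

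For equivariant sheaves on the flag variety, an answer was found by Webster and Williamson \cite{WW}. For the Koszul dual monodromic category of \cite{BY}, the answer is due to Bezrukavnikov and Tolmachov \cite{BT}. They proved that each Hochschild degree is represented by an object of that category, extending a result of \cite{GHMN} on the two extreme degrees, and that these objects come from explicit character sheaves. The purpose of this paper is to give a simpler proof of their theorem.

\subsection{Hochschild cohomology and character sheaves.}
Precise definitions are given in Sections \ref{s:hecke} and \ref{ss:ind}.

Let $G$ be a split connected reductive group over $\Fq$, with Borel subgroup $B=TU$ and Weyl group $W$. Put $n=\dim T$ and $N=\dim U=l(w_0)$. Let $V_T$ be the $\Ql$-Tate module of $T$, let $\ft=H^1(T,\Ql)$ be its dual, and let $R=\Sym V_T$, with $V_T$ in degree $2$. We write $\SBim$ for the category of Soergel bimodules over $R$, and
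\[
\Lambda:\Ho(\SBim)\to\cM
\]
for the functor from its bounded homotopy category to the completed mixed monodromic Hecke category. It takes the indecomposable bimodule $B_w$ to the free-monodromic tilting sheaf $\T_w$.

Let $\KK$ be the average of $\T_{w_0}$ under conjugation by $T$. Let
\[
\fE_k=\cH^{-k}_{w_0}(\KK)
\]
be its cohomology for the t-structure shifted by the Radon transform. Let $\fW_k$ be the part of the Springer sheaf attached to the representation $\wedge^k\ft$ of $W$. Let $\hc$ be the Harish-Chandra functor, and let $\dd_G$ be the $W$-invariant part of the parabolic induction of the free pro-unipotent local system on $T$. For a Frobenius module $Y$, let $Y^{\gr}$ be its locally finite part, graded by the negative of the weight.

\begin{theorem}[{\cite[Theorems 4.4.7 and 5.7.4]{BT}}]\label{main}
Let $k$ be an integer.
\begin{enumerate}[label=(\arabic*)]
\item There are isomorphisms of graded $R$-modules
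\begin{align*}
\HH^k(M)(-N)&\simeq\Hom(\fE_k,\Lambda M)^{\gr},\\
H^i(\HH^k(F))(-N)&\simeq\Ext^i(\fE_k,\Lambda F)^{\gr},
\end{align*}
natural in $M\in\SBim$ and in $F\in\Ho(\SBim)$.
\item There is an isomorphism in $\cM$
\[
\fE_k\simeq\hc(\fW_k*\dd_G)(2k-N).
\]
\end{enumerate}
\end{theorem}

Here $\HH^k$ is applied to $F$ term by term. When $G=\mathrm{GL}_n$ and $F$ is the Rouquier complex of a braid, the groups $H^i(\HH^k(F))$ form the Khovanov-Rozansky homology of its closure. The characteristic is assumed to be very good in \cite{BT}; no step below uses this.

\subsection{The argument.}
We place all sheaves on $G$, and work with the projection $\Phi$ from arbitrary complexes on $G$ to $\cM$. As in \cite{BT}, the object $\KK$ is a twist of $\Phi(\Xi)$. Here $\Xi$ is the Gelfand-Graev complex, the average of the Whittaker sheaf under conjugation by $G$. Part (2) then follows from three observations.

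First, the Bruhat decomposition filters $\Phi(\Spr)$ by products of two standard objects, and such products lie in the heart of the shifted t-structure. This is all the exactness that is needed. The same filtration shows that $\hc(\dd_G)$ is the unit, so that $\hc(-*\dd_G)=\Phi$.

Second, the parabolic restriction of $\Xi$ is the homology of the big cell. From this, an Euler characteristic computation shows that the Springer constituents of $\Xi$ satisfy the same recursion as the exterior powers of $\ft$.

Third, the other constituents of $\Xi$ form a direct summand, which $\Phi$ kills. So we never have to determine them.

\subsection{Relation to earlier work.}
The objects $\KK$ and $\Xi$, Lemma \ref{l:heart}(1), and the plan of lifting $\KK$ to $\Xi$ and taking perverse cohomology are all from \cite{BT}. There the cohomology of $\Xi$ is computed by means of the Fourier transform, the Kostant slice, a comparison of two Springer actions, and the block decomposition of \cite{RR}. It is carried over to $\cM$ using Chen's vanishing theorem \cite{C2} and the t-exactness theorem of Chen and Yom Din \cite{CYD}. The answer is then brought to its final form with the help of a duality functor on $\cM$. New proofs of the vanishing and t-exactness theorems have since been given in \cite{BITV} and \cite{GIT}. None of these tools is used here. Apart from the general formalism of $\ell$-adic sheaves and monodromy, we quote only the statements (M1)--(M3) of Section \ref{ss:BY} and (S1), (S2) of Section \ref{ss:ind}, all of which are also inputs of \cite{BT}.

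Several of our lemmas are known, and we include their short proofs. The filtration of Lemma \ref{l:bruhat} goes back to Grojnowski and Lusztig, see \cite{L3}. It appears in \cite[Section 6.2]{BT}, where it serves a different purpose. Lemma \ref{l:ext} is Lusztig's description of the Ext algebra of the Springer sheaf \cite{L2}, see also \cite{Ri}, and Lemma \ref{l:split} is the easiest case of \cite{RR}. Proposition \ref{p:coh} is modelled on the classical computation with Gelfand-Graev characters in \cite[Section 10]{DL}. The use of idempotents for convolution on $G$ follows Boyarchenko and Drinfeld, as in \cite{BD}. In the equivariant model, Khovanov-Rozansky homology is related to Springer theory in \cite{Tr} and \cite{HL}.

We do not revisit the complements to Theorem \ref{main} obtained in \cite{BT}, namely the description of the full twist and the Jucys-Murphy filtrations.

\subsection{Organization of the paper.}
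In Section \ref{s:hecke} we fix notation, introduce $\Phi$, and prove part (1) of Theorem \ref{main}.

In Section \ref{s:springer} we study the Springer sheaf and the pro-object $\dd_G$.

In Section \ref{s:GG} we study the complex $\Xi$ and prove part (2).

\section{The monodromic category and Hochschild cohomology}\label{s:hecke}

\subsection{Sheaves on the group.}
For a variety or a quotient stack $X$ over $\Fq$, let $D(X)$ be the bounded derived category of mixed $\Ql$-complexes. A subscript, as in $D_G$ or $\Ext_G$, indicates equivariance. On sheaves and Frobenius modules, $(1)$ is half of the Tate twist and $\tw1=[1](1)$. On graded modules, $M(1)^j=M^{j+1}$. We write $\cH^i$ for perverse cohomology.

The word \emph{geometrically} means after base change to $\Fqbar$. Cohomology and the groups $\Hom$ and $\Ext^i$ are taken geometrically, and carry an action of the geometric Frobenius $\Fr$. Morphisms in $D(X)$ itself are denoted by $\hom$. By \cite[5.1.2]{BBD} there is an exact sequence
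\begin{equation}\label{e:hom}
0\to\Ext^{-1}(A,A')_{\Fr}\to\hom(A,A')\to\Hom(A,A')^{\Fr}\to0.
\end{equation}
For $X$ smooth, $\omega_X=\Ql\tw{2\dim X}$ is the dualizing complex. Thus $R\Gamma_c(X,\omega_X)$ is dual to $R\Gamma(X,\Ql)$, and it equals $\Ql$ if $X$ is an affine space.

Complexes on subvarieties of $G$ are extended by zero. We denote by $*$ the convolution with compact support on $D(G)$, and by $\delta_g$ the skyscraper sheaf at $g$. Put $c(g,x)=gxg^{-1}$. For a smooth subvariety $Z\subset G$ let
\[
\Av_ZA=c_!(\omega_Z\boxtimes A).
\]
If $Z$ is a subgroup, this is the left adjoint to the functor that forgets equivariance under conjugation by $Z$.

Let $\mathcal L_m$ be the unipotent local system on $T$ given by the module $R/V_T^mR$. Put
\[
e_U=\omega_U,\qquad t_m=\mathcal L_m\otimes\omega_T,\qquad \hat t=\prolim t_m .
\]
The complex $e_U$ commutes with every complex supported on $T$. The costalks of $e_U$ and $t_m$ at the identity are $\Ql$ and $R/V_T^mR$. The element $1$ of these rings gives \emph{unit maps} $\delta_1\to e_U$ and $\delta_1\to\hat t$, and the second is $W$-equivariant. They induce isomorphisms
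\begin{equation}\label{e:unit}
\Ql\simeq R\Gamma_c(U,e_U),\qquad \Ql\simeq R\Gamma_c(T,\hat t\,).
\end{equation}
Indeed, $H_c^{-i}(T,t_m)=\Tor_i^R(\Ql,R/V_T^mR)$, and this projective system is pro-zero for $i>0$.

Finally, let $U^-$ be the unipotent subgroup opposite to $U$. Let $\xi:U^-\to\mathbb G_a$ be the sum of the coordinates attached to the negative simple roots. The \emph{Whittaker sheaf} $\Lpsi$ is the pullback under $\xi$ of a nontrivial Artin-Schreier local system, placed in degree $0$.

\subsection{The completed category.}\label{ss:BY}
Let $\rho:G\to U\backslash G/B$ be the projection, and let $\M\subset D(G)$ be the full triangulated subcategory generated by the image of $\rho^!$. This is the monodromic Hecke category of \cite{BY,BT}, moved from $G/U$ to $G$ by the fully faithful functor $\F\mapsto\pi^!\F[n]$, where $\pi:G\to G/U$. With this normalization, the convolution of loc.\ cit.\ becomes $*$.

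We call an object of $\M$ perverse if it comes from a perverse sheaf on $G/U$. Geometrically, the simple perverse objects are the intersection complexes $\IC_w$ of the varieties $\overline{BwB}$, with $\IC_1=\omega_B$. Membership in $\M$ depends only on simple constituents, so $\M$ is closed under direct summands.

The completion $\cM$ consists of the pro-objects of $\M$ that are uniformly bounded in degree, uniformly bounded above in weight, and have essentially constant $!$-direct image on $G/B$. It is triangulated, the distinguished triangles being the limits of projective systems of distinguished triangles \cite[Appendix A]{BY}. It is monoidal under termwise convolution \cite[4.3]{BY}. Its unit and its standard objects are
\[
\dd=e_U*\hat t,\qquad \DD_w=e_U*\delta_{\dot w}*\dd\tw{-l(w)},
\]
where $\dot w\in G(\Fq)$ represents $w$. The second formula does give the $!$-extension of the free-monodromic local system on $BwB$, because the fibers of $U\times B\to BwB$ are affine spaces. The corresponding $*$-extension is the costandard object $\NN_w$.

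The logarithms of the left and right monodromy give an action of $R\otimes R$ on every object, normalized so that the two copies of $R$ agree on $\dd$. The logarithm of monodromy for the conjugation action of $T$ is then $v\otimes1-1\otimes v$, $v\in V_T$. Monodromy is compatible with the sheaf operations along equivariant maps; see \cite[Section 5]{V}, \cite[A.1]{BY}, \cite[Section 2]{BR}.

For a graded space $M$ put $\widehat M=\prod_jM^j$, with $\Fr$ acting on $M^j$ by $q^{-j/2}$. Thus $\widehat M^{\gr}=M$. We use the following results of \cite{BY}.

\begin{enumerate}[label=(M\arabic*)]
\item The object $\DD_w$ is invertible, with inverse $\NN_{w^{-1}}$. If $l(vw)=l(v)+l(w)$, then $\NN_v*\NN_w\simeq\NN_{vw}$. For $i\ne0$ we have $\Ext^i(\DD_v,\NN_w)=0$. See \cite[4.3]{BY} and \cite[Lemma 7.7]{BR}.

\item The functor $\Lambda$ is triangulated and monoidal, and it turns the grading shift $(1)$ into the twist $(-1)$. The objects $\Lambda M$, $M\in\SBim$, are called \emph{tilting}. They generate $\cM$ geometrically. Each of them is a limit of perverse objects of $\M$, and has both a standard and a costandard filtration. For a simple reflection $s$, the pieces of these filtrations of $\T_s$ are twists of $\DD_s,\dd$ and of $\dd,\NN_s$. See \cite[4.3, 4.6, 5.2 and Appendices A--C]{BY}.

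\item We have $e_U*\Lpsi*\dd\simeq\T_{w_0}(N)$. This object is geometrically a projective cover of $\IC_1$: the group $\Ext^i(\T_{w_0},\IC_w)$ is one-dimensional for $(i,w)=(0,1)$, and zero otherwise. The functor $\VV=\Hom(\T_{w_0}(N),-)$, with values in $R$-bimodules, satisfies $\VV\Lambda M\simeq\widehat M$ naturally in $M\in\SBim$. See \cite[Lemma 4.4.11, 4.5, 4.6 and Corollary 5.2.4]{BY}.
\end{enumerate}

\subsection{Projection to monodromic sheaves.}
For $A\in D(G)$ put
\[
\Phi(A)=e_U*A*\dd=\prolim e_U*A*e_U*t_m .
\]
Call a morphism of pro-objects of $D(G)$ an \emph{$\M$-equivalence} if it induces bijections on $\hom(-,\F)$ and on $\Hom(-,\F)$ for all $\F\in\M$.

\begin{lemma}\label{l:phi}
\begin{enumerate}[label=(\arabic*)]
\item $\Phi$ is a triangulated functor $D(G)\to\cM$.
\item The unit maps $A\to A*\hat t$ and $A\to\Phi(A)$ are $\M$-equivalences.
\item For a closed connected subgroup $U'\subset U$, there is a natural isomorphism $e_U*\Av_{U'}A*e_U\simeq e_U*A*e_U$. We also have $\Phi(\Av_TA)\simeq\Av_T\Phi(A)$.
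\end{enumerate}
\end{lemma}

\begin{proof}
The $m$th term of $\Phi(A)$ is a successive extension of the complexes
\[
\Sym^iV_T\otimes(e_U*A*\omega_B)=\Sym^iV_T\otimes\rho^!\rho_!A,\qquad 0\le i<m.
\]
So it lies in $\M$. Its degrees are bounded, and its weights are bounded above, independently of $m$, since $V_T$ has weight $-2$. Right convolution with a complex $K$ on $B$ tensors the $!$-direct image on $G/B$ with $R\Gamma_c(B,K)$. By \eqref{e:unit}, the direct image of $\Phi(A)$ is therefore essentially constant. This proves (1).

For the same reason, $\rho_!$ turns both maps in (2) into isomorphisms. By adjunction, they induce the required bijections when $\F$ is in the image of $\rho^!$. The five lemma extends this to all of $\M$.

The complex $e_U*\Av_{U'}A*e_U$ is the direct image of $\omega_{U\times U'\times U}\boxtimes A$ under $(u_1,u,u_2,x)\mapsto u_1uxu^{-1}u_2$. Take $u_1u$ and $u^{-1}u_2$ as new variables and use $R\Gamma_c(U',\omega_{U'})=\Ql$ to get the first isomorphism in (3). The second holds because $e_U$ and the $t_m$ are equivariant under conjugation by $T$.
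\end{proof}

\subsection{The shifted t-structure.}\label{ss:t}
The t-structure of \cite[Definition 4.3.2]{BT} is obtained by applying $\DD_{w_0}*-$ to the dual of the perverse t-structure. It is defined on $\cM$ and on its geometric counterpart, and membership is tested geometrically. The nonnegative part of the dual t-structure is generated under extensions by the $\NN_w[-j]$, $j\ge0$, and $\DD_{w_0}*\NN_w\simeq\DD_{w_0w}$. So the shifted t-structure is the one whose nonnegative part is geometrically generated under extensions by
\[
\DD_w[-j],\qquad w\in W,\ j\ge0 .
\]
We use nothing else about it. Its cohomology functors are denoted by $\cH^i_{w_0}$, and \emph{the heart} will always mean its heart.

\begin{lemma}\label{l:heart}
Let $X\in\cM$.
\begin{enumerate}[label=(\arabic*)]
\item $\Ext^k(X,\T)\simeq\Hom(\cH^{-k}_{w_0}X,\T)$, naturally in the tilting object $\T$.
\item $X$ lies in the heart if and only if $\Ext^i(X,\T)=0$ for all tilting $\T$ and all $i\neq0$.
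\end{enumerate}
\end{lemma}

\begin{proof}
Since $\T$ has a costandard filtration, (M1) gives $\Ext^i(\tau^{\ge0}X,\T)=0$ for $i>0$. Since $\T$ has a standard filtration, it lies in the nonnegative part, so $\Ext^i(\tau^{<0}X,\T)=0$ for $i\le0$. By the long exact sequence, truncating $X$ to a range of degrees $[a,b]$ therefore truncates $\Ext^\bullet(X,\T)$ to the range $[-b,-a]$; infinite endpoints are allowed. This gives (1) and the ``only if'' part of (2). Conversely, the condition in (2) makes $\tau^{<0}X$ and $\tau^{>0}X$ orthogonal to all shifts of tilting objects, so they vanish by (M2).
\end{proof}

\begin{lemma}\label{l:two}
For all $v,w\in W$, the object $\DD_v*\DD_w$ lies in the heart.
\end{lemma}

\begin{proof}
We work geometrically. For $x\in W$ and a simple reflection $s$, the object $\NN_x*\T_s$ is an extension of $\NN_x$ and $\NN_{xs}$, in some order. To see this, use the costandard filtration of $\T_s$ if $xs>x$, and the standard one if $xs<x$. Every tilting object $\T$ is a summand of a sum of products of the $\T_s$. Hence $\NN_{v^{-1}}*\T$ is a summand of an object with a costandard filtration. By (M1),
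\[
\Ext^i(\DD_v*\DD_w,\T)=\Ext^i(\DD_w,\NN_{v^{-1}}*\T)=0\qquad\text{for }i\ne0,
\]
and Lemma \ref{l:heart}(2) applies.
\end{proof}

\subsection{Hochschild cohomology.}
For an $R$-bimodule $Y$, the groups $\HH^k(Y)=\Ext^k_{R\otimes R}(R,Y)$ are the cohomology of the Koszul complex $\wedge^\bullet\ft\otimes Y$ of the commuting operators $v\otimes1-1\otimes v$, $v\in V_T$.

Put $\KK=\Av_T\T_{w_0}$. This is the object $p^*p_!\T_{w_0}$ of \cite{BT}, shifted and twisted by $\tw{2n}$ so that, like the Koszul resolution of $R$, it occupies the degrees $-n,\dots,0$. By (M3) and Lemma \ref{l:phi}(3),
\begin{equation}\label{e:K}
\T_{w_0}(N)\simeq\Phi(\Lpsi),\qquad \KK(N)\simeq\Phi(\Av_T\Lpsi).
\end{equation}

\begin{lemma}\label{l:HH}
For perverse $\F\in\M$ there is a natural isomorphism of Frobenius modules
$\Ext^k(\KK(N),\F)\simeq\HH^k(\VV\F)$.
\end{lemma}

\begin{proof}
The maps $c,\pr_2:T\times G\to G$ are smooth of the same relative dimension. So \eqref{e:K}, Lemma \ref{l:phi}(2) and adjunction give, for any $\F\in\M$,
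\[
\Ext^k(\KK(N),\F)=\Ext^k(c_!\pr_2^!\Lpsi,\F)=H^k(T,\mathcal V),
\]
where $\mathcal V=\pr_{1*}R\mathcal Hom(\pr_2^*\Lpsi,c^*\F)$. Restriction to $\{1\}\times G$ defines a map from the stalk $\mathcal V_1$ to $R\Hom(\Lpsi,\F)$. If $\F=\IC_w$, then $c^*\F\simeq\pr_2^*\F$, so $\mathcal V$ is constant and this map is an isomorphism. Hence for every $\F\in\M$ the map is an isomorphism, and the cohomology sheaves of $\mathcal V$ are unipotent local systems.

Now let $\F$ be perverse. By (M3) and Lemma \ref{l:phi}(2), $R\Hom(\Lpsi,\F)=\VV\F$, placed in degree $0$. So $\mathcal V$ is a unipotent local system with fiber $\VV\F$. Let $T$ act on $T\times G$ by translating the first factor. Then $\pr_1$ is equivariant, $\pr_2$ is invariant, and $c$ is equivariant for the conjugation action on $G$. Consequently the logarithm of monodromy of $\mathcal V$ is $v\otimes1-1\otimes v$. The cohomology of a unipotent local system on a torus is computed by the Koszul complex of the logarithms of its monodromy, and the lemma follows.
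\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Write $\Lambda M=\prolim\F_m$ with $\F_m\in\M$ perverse. The spaces $\VV\F_m$ are finite-dimensional, so the projective limit commutes with the cohomology of their Koszul complexes. Lemmas \ref{l:heart}(1) and \ref{l:HH}, together with (M3), give
\[
\Hom(\fE_k(N),\Lambda M)=\Ext^k(\KK(N),\Lambda M)=\varprojlim\HH^k(\VV\F_m)=\HH^k(\widehat M)=\widehat{\HH^k(M)}.
\]
Applying $(-)^{\gr}$ gives the first isomorphism. It is $R$-linear because it is natural in $M$.

For a complex $F$, consider its stupid filtration. By Lemma \ref{l:heart}(2), the associated spectral sequence for $\Ext^\bullet(\fE_k,\Lambda F)$ has a single row. So $\Ext^i(\fE_k,\Lambda F)$ is the $i$th cohomology of the complex $\Hom(\fE_k,\Lambda F^\bullet)$, which gives the second isomorphism.
\end{proof}

\section{The Springer sheaf}\label{s:springer}

\subsection{Parabolic induction and restriction.}\label{ss:ind}
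Let $\widetilde G=\{(x,gB):g^{-1}xg\in B\}$, with its usual maps $\mu:\widetilde G\to G$ and $\nu:\widetilde G\to B/U=T$. For $K\in D(T)$ put
\[
\Ind K=\mu_!\nu^*K\tw{2N}\in D_G(G).
\]
The map $(\mu,\nu):\widetilde G\to G\times_{T/W}T$ is proper, small and birational. So the direct image of the constant sheaf under it is a shifted intersection complex, and is therefore $W$-equivariant. By the projection formula, $W$ acts on $\Ind K$ whenever $K$ is $W$-equivariant, naturally in $K$; see \cite[Proposition 3.2]{C1}. Following \cite{BT}, \emph{we always twist this action by the sign character}.

Let $\cN\subset G$ be the unipotent variety, and put
\[
\Spr=\Ind\delta_1,\qquad \fW_k=\Hom_W(\wedge^k\ft,\Spr),\qquad \dd_G=\prolim(\Ind t_m)^W .
\]
In the definition of $\fW_k$ the Frobenius action on $\ft$ is ignored, so that $\fW_k$ is a summand of a sum of copies of $\Spr$. The pro-object $\dd_G$ is that of \cite{BT}, with shift and twist normalized for the convolution $*$. (There it is defined by the powers of the ideal generated by the invariants of positive degree, which are cofinal with the ideals $V_T^mR$.) The Harish-Chandra functor, denoted $p^\dagger\hc_!$ in loc.\ cit., is
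\[
\hc(A)=e_U*A*e_U,\qquad A\in D_G(G).
\]
Note that $\hc(A)\simeq e_U*A$. Indeed, $e_U*A$ is equivariant for left translation and for conjugation by $U$, hence also for right translation.

We use two standard facts.

\begin{enumerate}[label=(S\arabic*)]
\item $\Spr$ is a self-dual, geometrically semisimple perverse sheaf on $\cN$. We have $\End(\Spr)=\Ql[W]$ and $\Spr^W=\delta_1$. See \cite{BM}, \cite{L1}.
\item The parabolic restriction functor $\Res:D_G(\cN)\to D_B(\mathrm{pt})$, given by $\Res A=R\Gamma_c(U,A)$, takes perverse sheaves to complexes concentrated in degree $0$. See \cite[Theorem 5.4]{BYD}.
\end{enumerate}

\subsection{The Bruhat filtration.}
For $w\in W$ and $K\in D(T)$ put
\[
C_w=e_U*\delta_{\dot w}*e_U*\delta_{\dot w^{-1}}*e_U\tw{-2l(w)},\qquad
{}^wK=\delta_{\dot w}*K*\delta_{\dot w^{-1}}.
\]

\begin{lemma}\label{l:bruhat}
In $D(G)$, the complex $\Ind K$ is a successive extension of complexes $I_w(K)$, $w\in W$, such that $e_U*I_w(K)*e_U\simeq C_w*{}^wK$. The distinguished triangles and the isomorphisms are natural in $K$.
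\end{lemma}

\begin{proof}
Stratify $\widetilde G$ by the preimages of the Bruhat cells of $G/B$. The fiber over $\dot wB$ contributes $\delta_{\dot w}*e_U*K*\delta_{\dot w^{-1}}$. The cell through this point is a free orbit of the group $U_w=U\cap\dot wU^-\dot w^{-1}$, which has dimension $l(w)$. So the stratum contributes
\[
I_w(K)=\Av_{U_w}(\delta_{\dot w}*e_U*\delta_{\dot w^{-1}}*{}^wK)\tw{-2l(w)}.
\]
Now apply Lemma \ref{l:phi}(3), and commute ${}^wK$ with $e_U$.
\end{proof}

\begin{proposition}\label{p:exact}
The objects $\Phi(\fW_k)$ lie in the heart.
\end{proposition}

\begin{proof}
It suffices to treat $\Phi(\Spr)$. By Lemma \ref{l:bruhat}, it is a successive extension of the objects $C_w*\hat t$. Geometrically,
\[
C_w*\hat t\simeq e_U*\delta_{\dot w}*\DD_{w^{-1}}[-l(w)]
\simeq e_U*\delta_{\dot w}*\dd*\DD_{w^{-1}}[-l(w)]\simeq\DD_w*\DD_{w^{-1}}.
\]
These objects lie in the heart by Lemma \ref{l:two}.
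\end{proof}

\begin{proposition}\label{p:unit}
We have $\hc(\dd_G)\simeq\dd$. Consequently, $\hc(A*\dd_G)\simeq\Phi(A)$ for every $A\in D_G(G)$.
\end{proposition}

\begin{proof}
The unit map $\delta_1\to\hat t$ induces a $W$-equivariant map
\begin{equation}\label{e:u}
\hc(\Spr)\to\hc(\Ind\hat t\,).
\end{equation}
On the pieces of the filtration of Lemma \ref{l:bruhat} it gives the unit maps $C_w\to C_w*\hat t$, because $\hat t$ and its unit are $W$-equivariant. By Lemma \ref{l:phi}(2) and the five lemma, \eqref{e:u} is an $\M$-equivalence. Its target is a pro-object of $\M$, since $C_w*t_m$ is the $m$th term of $\Phi(I_w(\delta_1))$.

Take $W$-invariants and use $\Spr^W=\delta_1$. We find that $e_U\to\hc(\dd_G)$ is an $\M$-equivalence whose target is a pro-object of $\M$. The same is true of $e_U\to e_U*\hat t=\dd$. So $\hc(\dd_G)$ and $\dd$ both pro-represent the functor $\hom(e_U,-)$ on $\M$, and are isomorphic. Finally, since $e_U*A\simeq e_U*A*e_U$,
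\[
\hc(A*\dd_G)\simeq e_U*A*\hc(\dd_G)\simeq\Phi(A).\qedhere
\]
\end{proof}

\subsection{Morphisms to the Springer sheaf.}
Let $\widetilde\cN=\nu^{-1}(1)=G\times^BU$. The ring
\[
H=H_G^\bullet(\widetilde\cN)=H^\bullet_B(\mathrm{pt})=\Sym\ft
\]
maps to $\Ext_G^\bullet(\Spr,\Spr)$. Here $\ft$ is placed in degree $2$, and $\Fr$ acts on it by $q$. Since $\widetilde\cN\to\cN$ is proper, adjunction gives an $H$-linear isomorphism
\begin{equation}\label{e:adj}
\Ext^\bullet_G(A,\Spr)=\Ext^\bullet_B(A|_U,\omega_U)=\Ext_B^\bullet(\Res A,\Ql).
\end{equation}

\begin{lemma}\label{l:ext}
Let $P$ be a $G$-equivariant perverse sheaf on $\cN$, over $\Fq$ or $\Fqbar$. Then $\Hom(P,\Spr)=(\Res P)^*$, and composition gives a $W$-equivariant isomorphism
\[
H\otimes\Hom(P,\Spr)\simeq\Ext_G^\bullet(P,\Spr).
\]
\end{lemma}

\begin{proof}
Everything except $W$-equivariance follows from \eqref{e:adj} and (S2). It remains to check that $w\circ h=w(h)\circ w$ in the algebra $E=\Ext^\bullet_G(\Spr,\Spr)$, for $w\in W$ and $h\in H$.

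The algebra $E$ acts on $H_G^\bullet(\widetilde\cN)=H$, with $h$ acting by multiplication. We claim that $w$ acts as $\sgn(w)$ times the usual automorphism of $H$. The restriction map $H_G^\bullet(\widetilde G)\to H^\bullet_G(\widetilde\cN)$ is $W$-equivariant, since it is induced by the map from the constant sheaf on $T$ to $\delta_1$. Its source is $H\otimes H^\bullet(T)$. The subspace $H\otimes1$ is $W$-stable, being spanned by the classes whose weight equals their degree. This subspace injects into the equivariant cohomology of the open subset $G/T\times T^\circ\subset\widetilde G$, where $T^\circ\subset T$ is the locus on which $W$ acts freely. There $W$ acts by deck transformations, twisted by the sign, and deck transformations induce the usual action on $H=H_G^\bullet(G/T)$. This proves the claim.

By (S1) and the case $P=\Spr$ of the isomorphism, every element of $E$ has the form $\sum_wh_w\circ w$. Distinct automorphisms of the domain $H$ are linearly independent over $H$, so $E$ acts faithfully on $H$. The required relation holds in this representation, and hence in $E$.
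\end{proof}

\begin{lemma}\label{l:split}
Every $A\in D_G(\cN)$ is a direct sum $A'\oplus A''$, where $\Res A''=0$ and
\[
\cH^i(A')\simeq\Hom_W\big(\Hom(\cH^iA,\Spr),\Spr\big)\quad\text{for all } i.
\]
\end{lemma}

\begin{proof}
First work geometrically. Let $Q$ be a simple equivariant perverse sheaf that is not a summand of $\Spr$. By Lemma \ref{l:ext}, $\Res Q=0$ and $\Ext_G^\bullet(Q,\Spr)=0$. Applying this to the Verdier dual of $Q$ gives $\Ext_G^\bullet(\Spr,Q)=0$. The same lemma shows that $\Ext_G^1(\Spr,\Spr)=0$.

So every equivariant perverse sheaf $P$ is canonically a sum $P'\oplus P''$, where $P'$ is a sum of summands of $\Spr$, and $P''$ has no constituent in common with $\Spr$. By (S1), the evaluation map identifies $P'$ with $\Hom_W(\Hom(P,\Spr),\Spr)$.

If $P$ is defined over $\Fq$, the projector onto $P'$ and the evaluation map commute with $\Fr$. By \eqref{e:hom} they are defined over $\Fq$. Again by \eqref{e:hom}, the sheaves of the form $P'$ and those of the form $P''$ generate two mutually orthogonal triangulated subcategories of $D_G(\cN)$. Together these generate $D_G(\cN)$, which is therefore their direct sum.
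\end{proof}

\section{The Gelfand-Graev complex}\label{s:GG}

\subsection{Reduction to the big cell.}
Put
\[
\Xi=\Av_G\Lpsi\in D_G(\cN),\qquad\Omega=UTU^-\subset G.
\]

\begin{lemma}\label{l:van}
Let $g,x\in G(\Fqbar)$ with $g\notin\Omega$. Then $R\Gamma_c(U^-\cap g^{-1}Ux,\Lpsi)=0$. Equivalently, $e_U*\delta_g*\Lpsi=0$.
\end{lemma}

\begin{proof}
Write $g=b\dot wu$ with $b\in B$, $u\in U^-$ and $w\ne1$. Choose a simple root $\alpha$ with $w\alpha<0$. The subgroup $u^{-1}U_{-\alpha}u$ lies in $U^-\cap g^{-1}Ug$, so it acts on $Z=U^-\cap g^{-1}Ux$ by left translations. It is mapped isomorphically onto $\mathbb G_a$ by $\xi$. Hence $Z\simeq\mathbb G_a\times(Z\cap\ker\xi)$, with $\xi$ as the first projection. The Artin-Schreier sheaf has no cohomology on $\mathbb G_a$, which gives the first claim. Up to a shift, $R\Gamma_c(Z,\Lpsi)$ is the stalk of $e_U*\delta_g*\Lpsi$ at $x$.
\end{proof}

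\begin{proposition}\label{p:cell}
\begin{enumerate}[label=(\arabic*)]
\item $\Phi(\Xi)\simeq\KK(N)$.
\item $\Res\Xi\simeq R\Gamma_c(\Omega,\omega_\Omega)$ in $D_B(\mathrm{pt})$, where $B$ acts on $\Omega$ by left translations.
\end{enumerate}
\end{proposition}

\begin{proof}
The cone of the map $e_U*\Av_\Omega\Lpsi\to e_U*\Xi$ is the $!$-direct image of a complex on $(G\setminus\Omega)\times G$. The restriction of that complex to $\{g\}\times G$ is a shift of $e_U*\delta_g*\Lpsi*\delta_{g^{-1}}$, which vanishes by Lemma \ref{l:van}. Also $\Av_{U^-}\Lpsi\simeq\Lpsi$, because $\xi$ is invariant under conjugation. Using Lemma \ref{l:phi}(3) and \eqref{e:K}, we get
\[
\Phi(\Xi)\simeq\Phi(\Av_U\Av_T\Av_{U^-}\Lpsi)\simeq\Phi(\Av_T\Lpsi)\simeq\KK(N).
\]

By base change, $\Res\Xi$ is the compactly supported cohomology of $\omega_G\boxtimes\Lpsi$ on
\[
\{(g,u)\in G\times U^-:gug^{-1}\in U\},
\]
where $B$ acts by left translations on $g$. The fiber over $g$ is $U^-\cap g^{-1}Ug$. It contributes nothing if $g\notin\Omega$, by Lemma \ref{l:van}. The part over $\Omega$ is $\Omega\times\{1\}$. This proves (2).
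\end{proof}

\subsection{Exterior powers.}
Write $\Xi=\Xi'\oplus\Xi''$ as in Lemma \ref{l:split}.

\begin{proposition}\label{p:coh}
For all $k$ we have $\cH^{-k}(\Xi')\simeq\fW_k(2k)$.
\end{proposition}

\begin{proof}
Put $Y_k=\Hom(\cH^{-k}\Xi,\Spr)$. By Lemma \ref{l:split}, we must show that $\Fr$ acts on $Y_k$ by $q^k$, and that $Y_k\simeq\wedge^k\ft$ as a representation of $W$. By Lemma \ref{l:ext}, (S2) and Proposition \ref{p:cell}(2), there are isomorphisms of Frobenius modules
\[
Y_k\simeq(H^{-k}\Res\Xi)^*\simeq H^k(\Omega)\simeq H^k(T).
\]
This gives the first statement, and shows that $Y_k=0$ unless $0\le k\le n$.

By \eqref{e:adj} and Proposition \ref{p:cell}(2),
\[
\Ext^\bullet_G(\Xi,\Spr)=H^\bullet_B(\Omega)=H^\bullet(U^-)=\Ql .
\]
The group $W$ acts trivially on this line, since its invariant part is
\[
\Ext_G^\bullet(\Xi,\delta_1)=\Ext^\bullet(\Lpsi,\delta_1)=\Ql .
\]
By Lemma \ref{l:ext}, the perverse filtration of $\Xi$ gives a spectral sequence
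\[
\Ext_G^{2j}(\cH^{-k}\Xi,\Spr)=\Sym^j\ft\otimes Y_k\ \Longrightarrow\ \Ext_G^{2j+k}(\Xi,\Spr),
\]
compatible with $W$ and $\Fr$; the odd Ext groups on the left vanish. Frobenius acts on $\Sym^j\ft\otimes Y_k$ by $q^{j+k}$. Taking the Euler characteristic of the part of weight $2d$, we obtain in the representation ring of $W$
\[
\sum_{k=0}^d(-1)^k[\Sym^{d-k}\ft]\,[Y_k]=
\begin{cases}1,&d=0,\\0,&d>0.\end{cases}
\]
These equations determine the classes $[Y_k]$ recursively. The classes $[\wedge^k\ft]$ satisfy the same equations, by exactness of the Koszul complex. Hence $Y_k\simeq\wedge^k\ft$.
\end{proof}

\subsection{End of the proof.}
It remains to discard the second summand of $\Xi$.

\begin{lemma}\label{l:rest}
$\Phi(\Xi'')=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:phi}(2) and \eqref{e:hom}, it suffices to show that $\Ext^\bullet(\Xi'',\IC_w)=0$ for all $w\in W$. For $w\ne1$, this group is a summand of $\Ext^\bullet(\Xi,\IC_w)$. By Proposition \ref{p:cell}(1), Lemma \ref{l:HH} and (M3),
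\[
\Ext^\bullet(\Xi,\IC_w)=\Ext^\bullet(\KK(N),\IC_w)=\HH^\bullet(\VV\IC_w)=0 .
\]
For $w=1$ we have $\IC_1=\omega_B$, so the group is dual to $H_c^\bullet(B,\Xi'')$. Since $B\cap\cN=U$, this is the cohomology of $\Res\Xi''=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
By Proposition \ref{p:cell}(1) and Lemma \ref{l:rest}, $\KK(N)\simeq\Phi(\Xi')$. By Propositions \ref{p:coh} and \ref{p:exact}, the triangulated functor $\Phi$ takes every perverse cohomology sheaf of $\Xi'$ to the heart. It therefore takes the perverse truncations of $\Xi'$ to the truncations of $\KK(N)$, and
\[
\fE_k(N)=\cH^{-k}_{w_0}(\Phi(\Xi'))\simeq\Phi(\cH^{-k}\Xi')\simeq\Phi(\fW_k)(2k).
\]
By Proposition \ref{p:unit}, the last object is $\hc(\fW_k*\dd_G)(2k)$.
\end{proof}

\begin{remark}
The existence of the shifted t-structure matters only because $\fE_k$ is defined through it. The arguments above exhibit $\KK(N)$ as a successive extension of the objects $\Phi(\fW_k)(2k)[k]$, and show directly that $\Ext^i(\Phi(\fW_k),\T)=0$ for $\T$ tilting and $i\ne0$. With Lemma \ref{l:HH}, these two facts already imply that $\hc(\fW_k*\dd_G)(2k)$ represents $\HH^k$.
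\end{remark}

\end{document}
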